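\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\id}{\operatorname{id}}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The rank of the Betti map via affine symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A section $\xi$ of a complex abelian scheme $A\to S$ of relative dimension $g$ takes torsion values exactly where its Betti map takes rational values. Andr\'e, Corvaja, Zannier and Gao proved that this map is generically a submersion when $\xi$ is non-torsion, $A$ has only trivial endomorphisms, and $A$ depends on at least $g$ moduli.

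We give a short proof which uses no Ax-Schanuel theorem and no classification of Mumford-Tate groups. It rests on an elementary alternative for a holomorphic version of the Betti map: either a non-zero affine vector field is tangent to its image, or its fibers are algebraic and carry no monodromy. We also recover the two known formulas for the generic rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction I: motivation.}

\subsection{} Consider a family $A\to S$ of complex abelian varieties of dimension $g\geq 1$, together with a non-torsion section $\xi$. For each $n$, the equation $n\xi(s)=0$ imposes $g$ conditions on $s$. If the family has at least $g$ moduli, one may therefore hope that the solutions, for varying $n$, are dense in $S(\C)$.

\subsection{} To study this question, write a logarithm of $\xi(s)$ as a real linear combination of the periods of $A_s$. The $2g$ coefficients form the {\it Betti map} $\beta$, which is real-analytic and multivalued on $S$. Torsion values of $\xi$ are the rational values of $\beta$, so density follows once $\beta$ is known to be generically a submersion.

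\subsection{} The following works are the closest to this one.

(i) Y. Andr\'e, P. Corvaja and U. Zannier \cite{ACZ} expressed the rank of $\beta$ through the Kodaira-Spencer map. With Z. Gao, they proved generic submersivity for families with only trivial endomorphisms and at least $g$ moduli. Their proof first reduces to monodromy $Sp_{2g}$, by classification results of Borovoi, Satake and Deligne. It then applies the Ax-Schanuel theorem of N. Mok, J. Pila and J. Tsimerman \cite{MPT}.\smallskip

(ii) Gao \cite[\S 9]{G1} proved a mixed Ax-Schanuel theorem and deduced generic submersivity from it for geometrically simple families. Adding a finiteness theorem, he obtained a formula for the rank in general \cite{G2}. The formula has been extended to normal functions \cite{GZ} and to semiabelian schemes \cite{HLY}.\smallskip

(iii) D. Bl\'azquez-Sanz, G. Casale, J. Freitag and J. Nagloo \cite{BCFN} proved an Ax-Schanuel theorem for flat principal bundles by differential methods. Combined with Hodge theory, which identifies the special subvarieties in its conclusion, it removes o-minimality from the arguments above.\smallskip

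(iv) Applications to Lagrangian fibrations were given by C. Voisin \cite{V} and B. Bakker \cite{B}.

\subsection{} For arbitrary $g$, every proof of generic submersivity that we know of passes through an Ax-Schanuel theorem. We show that a direct argument with Taylor series is enough.

\section{Introduction II: main results.}

\subsection{Rank of the Betti map and torsion values} Throughout, $S$ is a smooth connected complex algebraic variety with universal covering $\tilde S$, and $A\to S$ is an abelian scheme of relative dimension $g\geq1$ with a section $\xi$. We write $\rk\beta$ for the maximal real rank of the derivative of $\beta$ on $\tilde S$; for holomorphic maps, $\rk$ denotes the maximal complex rank. Let $d_{\mu_A}$ be the dimension of the image of $S$ in the moduli space of polarized abelian varieties.

Our main purpose is a new proof of \cite[Th. 2.3.2]{ACZ}.

\begin{thm}\label{main} Suppose that $\End_S A=\Z$, that $d_{\mu_A}\geq g$, and that $\xi$ is non-torsion. Then $\rk\beta=2g$. Consequently, for every prime $p$, the set $\xi^{-1}A[p^\infty]$ is dense in $S(\C)$ for the complex topology.
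\end{thm}

In \cite{ACZ}, the condition on endomorphisms is imposed over all finite coverings of $S$. We need it only over $S$.

\subsection{Formulas for $\rk\beta$} We also reprove two formulas, valid under the assumption

\smallskip\noindent $(*)$\quad {\it $\Z\xi$ is Zariski-dense in $A$, and $A$ acquires no fixed part on a finite \'etale covering of $S$.}\smallskip

Let $Z:\tilde S\to\mathfrak H_g$ be the normalized period matrix, with values in the Siegel space. Let $L:\tilde S\to\C^g$ be a logarithm of $\xi$, normalized in the same way and written as a row.

\begin{thm}[{\cite[Th. 2.2.1, 2.2.3]{ACZ}}]\label{ks} Under $(*)$, one has
\[ \rk\beta=2\max_{\mu\in\C^g}\ \max_{s\in\tilde S}\ \rk\,(dL-\mu\, dZ)_s. \]
\end{thm}

The linear maps on the right are the contracted Kodaira-Spencer maps of $(A,\xi)$. Allowing a further coefficient $\mu_0$ in front of $dL$, as in \cite{ACZ}, does not change the maximum, by semicontinuity of the rank.

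For an abelian subscheme $B\subset A$, let $g_B$ be its relative dimension. Let $d_B$ be the dimension of the image of the modular map $s\mapsto(A_s/B_s,\ \xi(s)\bmod B_s)$ in the universal abelian scheme.

\begin{thm}[{\cite[Th. 1.1]{G2}}]\label{gao} Assume $(*)$, and replace $S$ by a finite covering over which all endomorphisms of the geometric generic fiber are defined. Then
\[ \rk\beta=2\min_B\,(g_B+d_B). \]
\end{thm}

Gao's theorem also allows a fixed part, which we do not treat.

\subsection{The method} We replace $\beta$ by a holomorphic map $\Phi$ with values in $V=H_1(A_s,\C)$, and consider the affine vector fields on $V$ which are tangent to its image. If there is a non-zero one, monodromy produces so many others that $\Phi$ is a submersion. If there is none, the shape of the image near a point singles out a frame of $V$, and it does so by algebraic equations. The periods are then single-valued along the fibers of $\Phi$, these fibers are algebraic, and Liouville's theorem shows that $A$ does not vary along them. A dimension count concludes.

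Theorem \ref{main} is proved in \S\S\ref{S3}--\ref{S6}. The outside results used there are classical: the algebraicity of the Gauss-Manin connection, Deligne's theorems of semisimplicity and of the fixed part, and the Lang-N\'eron theorem. Andr\'e's theorem on the monodromy of abelian logarithms is quoted only for Theorems \ref{ks} and \ref{gao}.

\subsection{Sources} Proposition \ref{real} is due to \cite{ACZ}, and so is the idea of separating holomorphic from antiholomorphic variables in its proof; we give a shorter version without coordinates. The two lemmas of \S\ref{S6} are standard, and are proved for completeness.

The new step is Proposition \ref{key} and its application to $\Phi$. Exploiting the invariance of a stabilizer under monodromy is familiar from proofs of Ax-Schanuel theorems \cite{MPT,BCFN}, and frame bundles are central in \cite{BCFN}. Recovering frames from jets, up to infinitesimal symmetries, goes back to Cartan's moving frames; see also Gromov \cite{Gr}.

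\section{The Betti map.}\label{S3}

\subsection{Setting and notation} Passing to a dense Zariski-open subset of $S$ changes neither $\rk\beta$, nor $\End_SA$, nor the monodromy groups, and we do so freely. Thus we assume that $S$ has global \'etale coordinates, that $A$ is polarized, and that $\xi$ does not meet the zero section.

On $\tilde S$, the lattice $V_\Z=H_1(A_s,\Z)$ is constant. We write $V_\Q,V_\R,V$ for its extensions to $\Q,\R,\C$. Let $F_s$ be the kernel of $V\to\Lie A_s$; giving $F_s$ is the same as giving $Z(s)$. By Riemann's relations, the hermitian form attached to the polarization is definite on every $F_s$, and definite of the opposite sign on every $\overline F_t$. Hence
\begin{equation}\label{transv} V=F_s\oplus\overline F_t\qquad\text{for all } s,t\in\tilde S. \end{equation}

Fix a branch of the logarithm of $\xi$. Its value at $s$ lies in $V/F_s$, so it is an affine subspace $\Lambda_s\subset V$ with direction $F_s$. The {\it Betti map} $\beta:\tilde S\to V_\R$ sends $s$ to the unique real point of $\Lambda_s$:
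\[ \{\beta(s)\}=\Lambda_s\cap\overline\Lambda_s. \]

\subsection{Monodromy} An element $\gamma\in\pi_1(S)$ acts on $V_\Z$ by an affine map $\rho(\gamma):v\mapsto M_\gamma v+b_\gamma$, and $\Lambda_{\gamma s}=\rho(\gamma)\Lambda_s$. Let $G$ be the Zariski closure of the image of $\rho$ in the affine group of $V$. We shall work under the condition
\begin{equation}\label{T} G\ \text{contains all translations of } V. \tag{T}\end{equation}
Andr\'e's theorem \cite[Th. 3]{A} states that $(*)$ implies \eqref{T}. In the situation of Theorem \ref{main}, we prove \eqref{T} directly in Lemma \ref{transl}.

\subsection{A holomorphic substitute for $\beta$}\label{defPhi} The relative de Rham cohomology groups $H^1_{dR}(A_s,\{0,\xi(s)\})$ form an algebraic vector bundle on $S$. It is an extension of $\mathcal H^1_{dR}(A/S)$ by $\mathcal O_S$, and its Gauss-Manin connection is algebraic. After shrinking $S$, choose sections $\alpha_1,\ldots,\alpha_{2g}$ lifting a basis of $\mathcal H^1_{dR}(A/S)$, the last $g$ of them being a basis of invariant differentials.

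Let $\Pi(s):\C^{2g}\to V$ be the inverse of the period isomorphism $c\mapsto(\int_c\alpha_i)_i$. Put $\lambda(s)=\Pi(s)(\int_0^{\xi(s)}\alpha_i)_i$, using the path which defines our branch of the logarithm. Then
\[ F_s=\Pi(s)(\C^g\times0),\qquad \lambda(s)\in\Lambda_s,\qquad \lambda(\gamma s)=\rho(\gamma)\lambda(s). \]
The Gauss-Manin equations say that the entries of $\Pi^{-1}d\Pi$ and $\Pi^{-1}d\lambda$ are regular $1$-forms on $S$.

Now set $X=S\times\C^g$, and define
\[ \Phi:\tilde X=\tilde S\times\C^g\to V,\qquad \Phi(s,u)=\lambda(s)+\Pi(s)(u,0). \]
Thus $\Phi(s,\cdot)$ parametrizes $\Lambda_s$. The map $\Phi$ has monodromy $\rho$, and the entries of $\Pi^{-1}d\Phi$ are regular $1$-forms on $X$.

\section{From Betti to Kodaira-Spencer.}

\subsection{The contracted Kodaira-Spencer map}\label{kappa} Let $\kappa(s,u):T_sS\to V/F_s$ be the derivative of $\Phi(\cdot,u)$ at $s$, taken modulo $F_s$. In the basis provided by $\Pi$, its entries are regular functions on $X$. Since $d\Phi$ maps the $u$-directions onto $F_s$,
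\begin{equation}\label{rkPhi} \rk d\Phi_{(s,u)}=g+\rk\kappa(s,u). \end{equation}

Any differentiable map $y:\tilde S\to V$ with $y(s)\in\Lambda_s$ has the form $\Phi(s,u(s))$, and then $dy\equiv\kappa(s,u(s))$ modulo $F_s$. Take $y=\beta$. As $V_\R\to V/F_s$ is bijective, we get
\begin{equation}\label{rkbeta} \rk_\R d\beta_s=2\rk\kappa(s,u(s)),\qquad\text{where }\ \beta(s)=\Phi(s,u(s)). \end{equation}

\subsection{From the real point of $\Lambda_s$ to all its points}

\begin{prop}\label{real} Under \eqref{T}, one has $\rk\beta=2\max_X\rk\kappa=2(\rk\Phi-g)$.
\end{prop}

\begin{proof} By \eqref{rkPhi} and \eqref{rkbeta}, it suffices to show that a minor $m$ of $\kappa$ which vanishes at all the points $(s,u(s))$ vanishes identically.

By \eqref{transv}, $\Lambda_s\cap\overline\Lambda_t$ is a single point $\Phi(s,u(s,t))$. The function $m(s,u(s,t))$ is holomorphic in $s$ and antiholomorphic in $t$. It vanishes for $s=t$, hence everywhere.

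Fix $s$. For $c$ in a Zariski-open subset of $G$, the spaces $\Lambda_s$ and $c\overline\Lambda_s$ are transverse, and meet at a point $\Phi(s,u_c)$ which depends algebraically on $c$. This open subset contains the translations and all the $\rho(\gamma)$. Since $\rho(\gamma)$ is real, $\rho(\gamma)\overline\Lambda_s=\overline\Lambda_{\gamma s}$. So $m(s,u_c)=0$ for every $c=\rho(\gamma)$, and by density for every translation $c$. But each point of $\Lambda_s$ lies on a translate of $\overline\Lambda_s$. Therefore $m(s,\cdot)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ks}] In a symplectic basis, $V=\C^g\times\C^g$ and the map $V\to\Lie A_s$ is $(a,b)\mapsto a+bZ(s)$. The points of $\Lambda_s$ are the $(L(s)-\mu Z(s),\mu)$ with $\mu\in\C^g$. Applying \S\ref{kappa} to $y=(L-\mu Z,\mu)$, we see that $\kappa=dL-\mu\,dZ$ at such a point. Now use Proposition \ref{real}.
\end{proof}

\section{Symmetries and algebraic fibers.}\label{S5}

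\subsection{Symmetries} Abelian varieties play no role in this section. Let $X$ be a smooth connected algebraic variety with global \'etale coordinates. Let $V$ be a vector space of dimension $n$, and $P$ the variety of linear isomorphisms $\C^n\to V$. We consider holomorphic maps $\Pi:\tilde X\to P$ and $\Phi:\tilde X\to V$ such that
\begin{equation}\label{H} \Pi^{-1}d\Pi\ \text{ and }\ \Pi^{-1}d\Phi\ \text{ are regular on $X$, \ and $\Phi$ has constant rank.} \tag{H}\end{equation}
A deck transformation $\gamma$ carries $(\Pi,\Phi)$ to another solution of the same differential equations. Hence $\Pi\circ\gamma=M_\gamma\Pi$ and $\Phi\circ\gamma=\rho(\gamma)\circ\Phi$, for an affine map $\rho(\gamma)$ with linear part $M_\gamma$. The group $G$ and condition \eqref{T} are defined as before.

The maps of \S\ref{defPhi} satisfy \eqref{H} once we remove from $X$ the proper Zariski-closed subset where the rank of $\Phi$ drops. We do this from now on; it does not change the monodromy group.

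\begin{defn} A {\it symmetry} of $\Phi$ is an affine map $a:V\to V$, viewed as a vector field, such that $a(\Phi(x))\in\im d\Phi_x$ for all $x\in\tilde X$. The constant symmetries form the subspace
\[ W=\bigcap_{x\in\tilde X}\im d\Phi_x\subset V. \]
\end{defn}

Since $\im d\Phi$ is a holomorphic vector bundle, it is enough to check the condition on a non-empty open subset of $\tilde X$.

\begin{lemma}\label{const} The space $W$ is stable under all the $M_\gamma$. If \eqref{T} holds and $W=0$, then $\Phi$ has no non-zero symmetry.
\end{lemma}

\begin{proof} One has $\im d\Phi_{\gamma x}=M_\gamma\im d\Phi_x$. So $W$ is stable, and the vector space of symmetries is stable under the action $a\mapsto M_\gamma\circ a\circ\rho(\gamma)^{-1}$ of monodromy on affine vector fields. It is then stable under $G$.

Assume \eqref{T} and $W=0$, and let $a$ be a symmetry. For each $v\in V$, the constant field $a(\cdot+v)-a$ is a symmetry, hence is zero. So $a$ is itself constant, and $a=0$.
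\end{proof}

\subsection{Maps without symmetries}

\begin{prop}\label{key} Assume \eqref{H}, and that $\Phi$ has no non-zero symmetry. Let $x_0\in\tilde X$. There exist a smooth connected algebraic variety $Y$ and a morphism $Y\to X$ such that
\begin{enumerate}
\item[(a)] the germ at $x_0$ of the fiber of $\Phi$, viewed in $X$, is the isomorphic image of a germ of $Y$;
\item[(b)] $\rho$ is trivial on $\pi_1(Y)$.
\end{enumerate}
\end{prop}

\begin{proof} Put $v_0=\Phi(x_0)$. By the constant rank theorem, there are a holomorphic submersion $h:\Omega\to\C^{n-\rk\Phi}$ on a neighborhood $\Omega$ of $v_0$, and a small ball $\Delta$ around $x_0$, such that $\Phi(\Delta)$ is relatively compact in $\Omega$ and $h\circ\Phi=0$ on $\Delta$. Then
\begin{equation}\label{tangent} \ker dh_{\Phi(x)}=\im d\Phi_x\qquad(x\in\Delta). \end{equation}
We identify $\Delta$ with its image in $X$. For $(x,q)\in\tilde X\times P$, consider the affine map
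\[ T_{x,q}(v)=v_0+q\,\Pi(x)^{-1}(v-\Phi(x)), \]
which sends $\Phi(x)$ to $v_0$. Let $Y_0$ be the set of pairs $(x,q)$ for which $h\circ T_{x,q}\circ\Phi$ vanishes identically near $x$.

\smallskip\noindent{\it Step 1: $Y_0$ is the inverse image of a Zariski-closed subset of $X\times P$.} By \eqref{H} and induction, every partial derivative of $\Phi$ of order $|\nu|\geq1$ has the form $\partial^\nu\Phi=\Pi\,c_\nu$, with $c_\nu:X\to\C^n$ regular. The Taylor series of $T_{x,q}\circ\Phi$ at $x$ is therefore
\[ v_0+\sum_{|\nu|\geq1}q\,c_\nu(x)\,\frac{t^\nu}{\nu!}. \]
Substitute it into the Taylor series of $h$ at $v_0$. Each coefficient of the result is a polynomial, with constant coefficients, in finitely many of the $q\,c_\nu(x)$. It is thus a regular function on $X\times P$, and $Y_0$ is the common zero set of these functions. From now on we view $Y_0$ in $X\times P$.

\smallskip\noindent{\it Step 2: near the point $y_0=(x_0,\Pi(x_0))$, the set $Y_0$ coincides with}
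\begin{equation}\label{graph} \{(x,\Pi(x))\,:\,x\in\Delta,\ \Phi(x)=v_0\}. \end{equation}
The set \eqref{graph} consists of the pairs in $\Delta\times P$ with $T_{x,q}=\id$, so it lies in $Y_0$. If the claim fails, there is a sequence $(x_k,q_k)\to y_0$ in $Y_0$ such that the maps $T_k=T_{x_k,q_k}$ are different from $\id$. They tend to $\id$. For large $k$, the function $h\circ T_k\circ\Phi$ is defined on $\Delta$ and vanishes near $x_k$, so it vanishes on all of $\Delta$.

Write $T_k=\id+\varepsilon_ka_k$, where $\varepsilon_k>0$ and $a_k$ has norm $1$ in the space of affine maps. Passing to a subsequence, we may assume that $a_k\to a\neq0$. For $x\in\Delta$ and $v=\Phi(x)$, we find
\[ 0=\frac{h(v+\varepsilon_ka_k(v))-h(v)}{\varepsilon_k}\ \longrightarrow\ dh_v(a(v)). \]
By \eqref{tangent}, $a$ is a non-zero symmetry, contrary to our assumption.

\smallskip\noindent{\it Step 3.} By Step 2, the algebraic set $Y_0$ is smooth at $y_0$. Let $Y$ be the connected component of its smooth locus through $y_0$, with its projection to $X$. Then (a) holds. Pull back $\Pi$ and $\Phi$ to the universal covering of $Y$. The identities $\Pi=q$ and $\Phi=v_0$ hold near the base point, hence everywhere. So $\Pi$ and $\Phi$ are single-valued on $Y$, which gives (b).
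\end{proof}

\section{Abelian schemes with $\End_SA=\Z$ and $d_{\mu_A}\geq g$.}\label{S6}

\subsection{Two lemmas on monodromy} We return to the notation of \S\ref{S3}, under the hypotheses of Theorem \ref{main}. Let $J_s\in\End V$ be induced by the complex structure of $V_\R\cong\Lie A_s$, and let $D$ be the commutant of the $M_\gamma$ in $\End V_\Q$. We use three facts from \cite[4.2.6, 4.1.2, 4.4.3]{D2}:
\begin{itemize}
\item the representation $\gamma\mapsto M_\gamma$ is semisimple;
\item $D$ is a Hodge substructure of $\End V_\Q$ which does not depend on $s$, that is, $[J_s,\cdot]$ induces on $D_\C$ a derivation independent of $s$ (theorem of the fixed part);
\item the elements of $D$ killed by this derivation form $\End_SA\otimes\Q$, which here is $\Q$.
\end{itemize}

\begin{lemma}\label{irred} The complex vector space $V$ is irreducible under the $M_\gamma$.
\end{lemma}

\begin{proof} The algebra $D_\C$ is semisimple, so the derivation is $[j,\cdot]$ for some $j\in D_\C$. It kills the center of $D$, which is therefore $\Q$. Hence $V=U\otimes\C^k$, with $U$ irreducible and $D_\C=\End\C^k$. Since $J_s-j$ commutes with $D_\C$, we can write
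\[ J_s=J'_s\otimes1+1\otimes j. \]
As $J_s$ is diagonalizable, so are $J'_s$ and $j$. The sums of an eigenvalue of $J'_s$ and an eigenvalue of $j$ take only the two values $\pm i$, so $J'_s$ or $j$ is a scalar.

If $j$ is not a scalar, then every $J'_s$ is a scalar, determined by $\operatorname{tr}J_s=0$. Then $J_s$ is constant, contradicting $d_{\mu_A}>0$. So $j$ is a scalar and the derivation is zero. This gives $D=\Q$ and $k=1$.
\end{proof}

\begin{lemma}\label{transl} Condition \eqref{T} holds.
\end{lemma}

\begin{proof} The translations in $G$ form a subspace of $V$ stable under the $M_\gamma$. By Lemma \ref{irred}, it suffices to show that it is not zero. Suppose it is. Then $G$ has a faithful irreducible representation, so it is reductive, and it fixes a point of the affine space $V$. The fixed points are defined by linear equations over $\Z$, so there is one, $v$, with $nv\in V_\Z$ for some $n\geq1$.

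Now $\lambda(\gamma s)-v=M_\gamma(\lambda(s)-v)$. Hence $n(\lambda-v)$ defines a single-valued holomorphic section $\ell$ of $\Lie A$ on $S$, with $\exp\ell=n\xi$. For every $k\geq1$, the map $\exp(\ell/k)$ is a holomorphic section of the finite \'etale covering $[k]^{-1}(n\xi)\to S$, so it is algebraic. Thus $n\xi$ is divisible by every integer in $A(S)$.

By Lemma \ref{irred}, $V$ has no non-zero invariant vector, so $A$ has no fixed part. The Lang-N\'eron theorem \cite{LN} then says that $A(S)$ is finitely generated. It follows that $n\xi=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}} By Lemma \ref{transl} and Proposition \ref{real}, we have to show that $\rk\Phi=2g$. By Lemmas \ref{const} and \ref{irred}, $W$ is $V$ or $0$. If $W=V$, we are done.

If $W=0$, then $\Phi$ has no non-zero symmetry by Lemma \ref{const}. View the period map $Z$ as a function on $\tilde X$, and apply Proposition \ref{key} at a point $x_0$ where $dZ$ has rank $d_{\mu_A}$. By (b), $Z$ induces a single-valued holomorphic map $Y\to\mathfrak H_g$. The Siegel space is isomorphic to a bounded domain, and a bounded holomorphic function on a smooth connected algebraic variety is constant. So $Z$ is constant on $Y$, and (a) gives
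\[ \ker d\Phi\subset\ker dZ\qquad\text{at }x_0. \]
On the other hand, $dZ$ kills the $g$ directions of the variable $u$, on which $d\Phi$ is injective. Therefore
\[ \rk d\Phi=\rk\,(d\Phi,dZ)\geq g+d_{\mu_A}\geq2g\qquad\text{at }x_0. \]
This proves that $\rk\beta=2g$.

Being real-analytic, $\beta$ is then a submersion, hence an open map, on a dense open subset of $\tilde S$. The inverse image of the dense set $V_\Z[1/p]\subset V_\R$ is therefore dense, and its points lie over $\xi^{-1}A[p^\infty]$. \qed

\section{Beyond the case $\End_SA=\Z$.}

This section proves Theorem \ref{gao} by applying Proposition \ref{key} modulo $W$. Condition \eqref{T} holds by Andr\'e's theorem, and is preserved by finite coverings. By Proposition \ref{real}, we must show that $\rk\Phi=g+\min_B(g_B+d_B)$.

\subsection{The upper bound} For an abelian subscheme $B$, let $V_B\subset V$ be its homology and put $\Phi_B=\Phi\bmod V_B$. Let $\Lambda^B_s$ be the image of $\Lambda_s$ in $V/V_B$, an affine subspace of dimension $g-g_B$. Giving $\Lambda^B_s$ amounts to giving the periods of $A_s/B_s$ and the logarithm of $\xi(s)\bmod B_s$. So the holomorphic map $s\mapsto\Lambda^B_s$ has generic rank $d_B$. Since $\Phi_B(s,u)\in\Lambda_s^B$, we obtain
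\[ \rk\Phi\leq2g_B+\rk\Phi_B\leq2g_B+(g-g_B)+d_B=g+g_B+d_B. \]

\subsection{The lower bound} If $W=V$, equality holds for $B=A$. Otherwise put $\Phi'=\Phi\bmod W$. The Gauss-Manin connection has regular singularities, so its horizontal subbundles are algebraic \cite[II.5.9, II.7.9]{D1}. This applies to the subbundle defined by $W$. After shrinking $S$, an algebraic basis of the quotient bundle gives a frame $\Pi'$ of $V/W$ such that $(\Pi',\Phi')$ satisfies \eqref{H}. This pair satisfies \eqref{T} and has no non-zero constant symmetry. By Lemma \ref{const}, it has no non-zero symmetry at all.

Choose $x_0=(s_0,u_0)$ with $s_0$ very general, so that every endomorphism of $A_{s_0}$ extends to $A$, and each of the countably many maps $\Lambda^B$ has rank $d_B$ at $s_0$. Let $Y\to X$ be given by Proposition \ref{key} for $\Phi'$ at $x_0$. Let $N_0\subset N\subset V_\Q$ be the subspaces spanned respectively by the vectors $M_\gamma v-v$ and $\rho(\gamma)v-v$, for $\gamma\in\pi_1(Y)$ and $v\in V_\Q$. By (b), $N\subset W$.

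By the theorem of the fixed part over $Y$, there are an abelian variety $C$ and a surjective homomorphism $A_Y\to C\times Y$ which identifies $V_\Q/N_0$ with $H_1(C,\Q)$. The section $\xi$ induces a morphism $Y\to C$, and $N/N_0$ is the image of $H_1(Y,\Q)$. Factor this morphism through the Albanese variety of a smooth compactification of $Y$. This shows that $N/N_0=H_1(C',\Q)$ for an abelian subvariety $C'\subset C$, and that $Y\to C/C'$ is constant.

The neutral component of the inverse image of $C'$ in $A_{s_0}$ has homology $N$. It is the image of an endomorphism, hence the fiber of an abelian subscheme $B\subset A$. We have obtained that $V_B=N_\C\subset W$ and that $\Lambda^B$ is constant along $Y$. By (a),
\[ \ker d\Phi_B\subset\ker d\Phi'\subset\ker d\Lambda^B\qquad\text{at }x_0. \]
The $u$-directions are killed by $d\Lambda^B$, and their image under $d\Phi_B$ has dimension $g-g_B$. Hence
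\[ \rk d\Phi_B=\rk\,(d\Phi_B,d\Lambda^B)\geq(g-g_B)+d_B\qquad\text{at }x_0. \]
Finally $V_B\subset W\subset\im d\Phi_{x_0}$, so $\rk\Phi=2g_B+\rk\,(d\Phi_B)_{x_0}\geq g+g_B+d_B$. \qed

\begin{thebibliography}{BCFN}

\bibitem[A]{A} Y. Andr\'e, {\it Mumford-Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992), 1--24.

\bibitem[ACZ]{ACZ} Y. Andr\'e, P. Corvaja, U. Zannier, {\it The Betti map associated to a section of an abelian scheme} (with an appendix by Z. Gao), Invent. Math. 222 (2020), 161--202; arXiv:1802.03204.

\bibitem[B]{B} B. Bakker, {\it A short proof of a conjecture of Matsushita}, arXiv:2209.00604.

\bibitem[BCFN]{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag, J. Nagloo, {\it A differential approach to Ax-Schanuel, I}, arXiv:2102.03384.

\bibitem[D1]{D1} P. Deligne, {\it \'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

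\bibitem[D2]{D2} P. Deligne, {\it Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem[G1]{G1} Z. Gao, {\it Mixed Ax-Schanuel for the universal abelian varieties and some applications}, Compositio Math. 156 (2020); arXiv:1806.01408.

\bibitem[G2]{G2} Z. Gao, {\it Generic rank of Betti map and unlikely intersections}, Compositio Math. 156 (2020), 2469--2509.

\bibitem[GZ]{GZ} Z. Gao, S.-W. Zhang, {\it Rank of normal functions and Betti strata}, arXiv:2601.11805.

\bibitem[Gr]{Gr} M. Gromov, {\it Rigid transformations groups}, in: G\'eom\'etrie diff\'erentielle (Paris, 1986), Travaux en Cours 33, Hermann, 1988, 65--139.

\bibitem[HLY]{HLY} Z. Han, W. Luo, J. Yu, {\it Uniform Mordell-Lang conjecture for semiabelian varieties}, arXiv:2609.17233.

\bibitem[LN]{LN} S. Lang, A. N\'eron, {\it Rational points of abelian varieties over function fields}, Amer. J. Math. 81 (1959), 95--118.

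\bibitem[MPT]{MPT} N. Mok, J. Pila, J. Tsimerman, {\it Ax-Schanuel for Shimura varieties}, Ann. of Math. 189 (2019), 945--978.

\bibitem[V]{V} C. Voisin, {\it Torsion points of sections of Lagrangian torus fibrations and the Chow ring of hyper-K\"ahler manifolds}, arXiv:1603.04320.

\end{thebibliography}

\end{document}
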